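\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mms}{\mathsf{mms}}
\newcommand{\eps}{\varepsilon}

\title{On Approximate MMS Allocations on Graphs\\ Beyond Additive Utilities: A Treewidth Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods that form the vertices of a graph, where each of $n$ agents must receive a connected bundle. Without connectivity constraints, a constant fraction of the maximin share can be guaranteed for submodular and for XOS utility functions. We show that connectivity destroys these guarantees, and we identify the obstruction.

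A class of graphs closed under taking subgraphs admits a constant-factor maximin share guarantee for subadditive utilities if and only if it has bounded treewidth. The same equivalence holds for XOS, submodular, and coverage utilities. On graphs of treewidth $t$, subadditive agents can always receive $\frac{1}{21(t+1)}$ of their maximin shares, and on arbitrary graphs they can receive $\frac{1}{42n}$. On planar grids, no constant fraction is possible for coverage utilities, and only an $O(\sqrt{\log n/n})$ fraction can be guaranteed for XOS utilities.
\end{abstract}

\section{Introduction}

A standard benchmark for dividing indivisible goods among $n$ agents is the \emph{maximin share} of Budish~\cite{budish}. It is the largest value $\mu$ such that the agent can split the goods into $n$ parts, each worth at least $\mu$ to her. It is not always possible to give all agents their maximin shares, even if utilities are additive (Procaccia and Wang~\cite{pw}). Research has therefore concentrated on guaranteeing a fraction of the share.

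Such guarantees extend far beyond additive utilities, to goods that can substitute for one another. Constant fractions were obtained for submodular utilities by Barman and Krishnamurthy~\cite{bk}, and for submodular and XOS utilities by Ghodsi et al.~\cite{ghssy}. A recent result in this line is the following.

\begin{theorem}[Li and Sun~\cite{ls}]\label{thm:known}
Without connectivity constraints, agents with XOS utilities can always receive $\frac{5}{16}$ of their maximin shares, and agents with subadditive utilities can always receive an $\Omega(1/\log^* n)$ fraction.
\end{theorem}

When the goods are plots of land or rooms in a building, bundles should also be contiguous. Bouveret et al.~\cite{bceip} model this by a \emph{graph of goods}. Every bundle must induce a connected subgraph, both in the allocation and in the definition of the maximin share. For additive utilities, the full share can be guaranteed on trees~\cite{bceip}. Constant fractions can be guaranteed on cycles (Lonc and Truszczynski~\cite{lt}), on graphs without large induced stars (Lonc~\cite{lonc}), and on block-cactus and complete multipartite graphs (Bla\v{z}ej et al.~\cite{bdlpr}).

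Bla\v{z}ej et al.\ ask, for additive utilities, whether one constant works for all graphs, and they single out graphs of bounded treewidth as a natural class to study. The broader issue is whether maximin share guarantees survive connectivity constraints. We address it in the generality of Theorem~\ref{thm:known}.

\begin{question}\label{q:main}
On which classes of graphs can agents with submodular, XOS, or subadditive utilities be guaranteed a constant fraction of their maximin shares? In particular, is this possible on all graphs?
\end{question}

\subsection{Our contribution}

We answer Question~\ref{q:main} for every class that is closed under taking subgraphs, and hence for every minor-closed class. The answer is the same for all three kinds of utilities, and even for coverage functions, which form a subclass of the submodular ones.

\begin{theorem}\label{thm:main}
Let $\cG$ be a class of graphs closed under taking subgraphs. The following are equivalent.
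\begin{enumerate}
\item[(a)] The graphs in $\cG$ have bounded treewidth.
\item[(b)] For some $\alpha>0$, on every connected graph in $\cG$, any agents with subadditive utilities can all receive an $\alpha$ fraction of their maximin shares.
\item[(c)] For some $\alpha>0$, on every connected graph in $\cG$, any agents with coverage utilities can all receive an $\alpha$ fraction of their maximin shares.
\end{enumerate}
\end{theorem}

The positive half holds with a loss that is linear in the treewidth. The same proof gives a bound for arbitrary graphs.

\begin{theorem}\label{thm:positive}
On every connected graph of treewidth $t$, any $n$ agents with subadditive utilities can all receive $\max\{\frac{1}{21(t+1)},\frac{1}{42n}\}$ of their maximin shares.
\end{theorem}

A polynomial loss is unavoidable, and it occurs already on grids.

\begin{theorem}\label{thm:xos}
For every $n\ge2$ there are a grid of treewidth at most $4n$ and $n$ agents with XOS utilities such that every allocation leaves some agent with at most $216\sqrt{\ln n/n}$ of her maximin share.
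\end{theorem}

Thus, for XOS and for subadditive utilities, the optimal guarantee is $n^{-\Theta(1)}$ on general graphs and $t^{-\Theta(1)}$ on graphs of treewidth $t$. We do not determine the exponent, which lies between $\frac12$ and $1$. For submodular utilities a different construction is needed.

\begin{theorem}\label{thm:coverage}
No positive fraction of the maximin share can be guaranteed on all grids to agents with coverage utilities.
\end{theorem}

Both negative results also hold on planar graphs of maximum degree $3$, where additive agents can receive $\frac13$ of their shares~\cite{lonc}. Together with Theorem~\ref{thm:known}, this shows that the failure needs both connectivity and non-additivity. In particular, our examples do not bear on the additive question of~\cite{bdlpr}. The failure extends to rank functions of partition matroids (Corollary~\ref{cor:matroid}), for which the full maximin share is achievable without connectivity (Barman and Verma~\cite{bv}).

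\subsection{Related work}

For additive utilities and an arbitrary connected graph with $m\geq n$ vertices, Bei et al.~\cite{bils} proved the guarantee $\frac{1}{m-n+1}$. Elkind et al.~\cite{ess} and Bei, Hummel, and Suksompong~\cite{bhs} studied monotone utilities on a divisible graphical cake, using ordinal relaxations of the maximin share. The latter paper is the closest to our Theorem~\ref{thm:positive}. It shows that on a graph of treewidth $t$, every agent can receive her share computed with $n+(n-1)t$ parts. It also notes that general monotone utilities admit no multiplicative guarantee even on a cycle. In our model an ordinal bound does not give a multiplicative one: a bundle shaped like a star cannot be cut into several valuable connected parts. Handling such bundles is the main difficulty in Theorem~\ref{thm:positive}.

Several of our tools have earlier sources. Lemma~\ref{lem:share} is due to Feige~\cite{feige}, and an additive version of its picking procedure is used for split graphs in~\cite{bdlpr}. The structure built in Section~\ref{sec:tw} resembles the balanced crown decomposition of Casel et al.~\cite{cfinz}, which is defined for one additive weight function. Lemma~\ref{lem:planar} applies the sampling method of Clarkson and Shor~\cite{cs}. Section~\ref{sec:coverage} uses discrete versions of two ideas from geometric measure theory. One is that a Cantor-like set can have prescribed large and small projections (Falconer~\cite{falconer}; see Peres and Solomyak~\cite{ps} for projections of random Cantor sets). The other is that a curve of finite length is nearly straight at most scales (Jones~\cite{jones}). We prove all the versions that we use.

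\section{Preliminaries}

Let $[n]$ be the set of agents and let $G$ be the graph of goods, with vertex set $V$. A \emph{bundle} is a subset of $V$ that is empty or induces a connected subgraph. A \emph{utility function} is a monotone function $u\colon 2^V\to\mathbb R_{\ge0}$ with $u(\emptyset)=0$. It is
\begin{itemize}
\item \emph{subadditive} if $u(S\cup T)\le u(S)+u(T)$ for all $S,T$;
\item \emph{XOS} if it is the maximum of finitely many nonnegative additive functions;
\item \emph{submodular} if $u(S\cup T)+u(S\cap T)\le u(S)+u(T)$ for all $S,T$;
\item a \emph{coverage function} if, up to scaling, $u(S)=\Pr[S\cap E\neq\emptyset]$ for some random set $E\subseteq V$.
\end{itemize}
Each of these classes contains the next one (see Lehmann et al.~\cite{lln}).

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $V$ into bundles. For connected $G$, the maximin share of agent $i$ with utility function $u_i$ is
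\[
\mms_i=\max_{(P_1,\dots,P_n)}\ \min_{j\in[n]}u_i(P_j),
\]
where the maximum ranges over all allocations. An allocation is an \emph{$\alpha$-mms-allocation} if $u_i(A_i)\ge\alpha\cdot\mms_i$ for all $i$. In a connected graph, any $n$ disjoint bundles can be enlarged to an allocation by adding adjacent vertices one at a time. So it always suffices to find disjoint bundles.

A \emph{grid} is the graph on the integer points of an axis-parallel rectangle in which points at distance $1$ are adjacent. Its \emph{wall} is the spanning subgraph that keeps all horizontal edges, and keeps the vertical edge from $(x,y)$ to $(x,y+1)$ only when $x+y$ is even. A wall has maximum degree at most $3$.

Our grids have rows $0,\dots,4n-1$. A \emph{profile} is a function $g$ from the columns to $\{0,\dots,2n\}$ that changes by at most $1$ between consecutive columns, and whose maximal constant runs all have length at least $2$. Its \emph{lanes} are the $n$ disjoint sets
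\[
\bigl\{(x,y): y-g(x)\in\{2j,2j+1\}\bigr\},\qquad j=0,\dots,n-1.
\]
Every lane is connected in the wall, and hence in the grid. Indeed, each run contributes a rectangle of height $2$ and width at least $2$, which is connected in the wall, and consecutive rectangles are joined by a horizontal edge.

If each of the random variables $X_1,\dots,X_m$ is a sum of independent indicators and has mean at most $\mu$, then $\mathbb E\,2^{X_a}\le e^\mu$ for every $a$. By Jensen's inequality,
\begin{equation}\label{eq:max}
\mathbb E\max_a X_a\le\log_2(me^{\mu})\le\tfrac32(\mu+\ln m).
\end{equation}

We need two lemmas. The first resolves competing claims among subadditive agents.

\begin{lemma}[Feige~\cite{feige}]\label{lem:share}
Suppose that each agent $i$ claims a finite set $\cC_i$ of items and has a subadditive utility function $v_i$ on it, under which every single item is worth at most $\alpha$. If every item is claimed by at most $2^r$ agents, then there are pairwise disjoint sets $\cC_i'\subseteq\cC_i$ with
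\[
v_i(\cC_i')+\alpha\ge2^{-r}\bigl(v_i(\cC_i)+\alpha\bigr).
\]
\end{lemma}

\begin{proof}
Let two players alternately take items from a set $X$ carrying a subadditive utility function $v$. The first player can secure value $v(X)/2$. Otherwise the second player has a strategy that keeps the opponent's set below $v(X)/2$. An extra move cannot hurt a player with this goal, so the first player has such a strategy too. Playing the two strategies against each other splits $X$ into two sets of value less than $v(X)/2$, which is impossible. The guarantee persists if the second player may pass, since a pass can be treated as an imaginary move.

Let $r=1$. The agents take claimed items one at a time. If the item just taken has another claimant who still has an available item, she moves next. Otherwise any agent with an available item moves. Agent $i$ loses at most one item before her first move, and at most one after each of her moves before she moves again. By the previous paragraph she can secure $(v_i(\cC_i)-\alpha)/2$, as required.

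For $r>1$, split the claimants of each item into at most $2^{r-1}$ groups of size at most $2$, and give each group its own copy of the item. Applying the case $r=1$ to the copies leaves at most $2^{r-1}$ claimants per item. Induction finishes the proof.
\end{proof}

The second lemma says that in a planar graph only few groups of agents can ever come close together, however large the graph is.

\begin{lemma}\label{lem:planar}
Let $A_1,\dots,A_n$ be disjoint bundles in a planar graph. Consider another family of pairwise disjoint bundles, called windows, each with at most $s$ vertices, where $s\geq 2$. Then there are sets $K_1,\dots,K_n\subseteq[n]$, each of size at most $17s$, such that for every window $W$ the set $\{i:A_i\cap W\ne\emptyset\}$ is contained in some $K_a$.
\end{lemma}

\begin{proof}
Let $H$ be the graph on $[n]$ in which $i$ and $j$ are adjacent if some window meets both $A_i$ and $A_j$. Fix one such window for each edge. Let $I\subseteq[n]$ span $m$ edges of $H$, and select each agent of $I$ independently with probability $1/s$. An edge \emph{survives} if both its ends are selected and its window meets the bundle of no other selected agent. Each of the $m$ edges survives with probability at least $s^{-2}(1-1/s)^{s-2}\ge1/(es^2)$.

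Distinct surviving edges have distinct windows. The window of a surviving edge $ij$ contains a path from $A_i$ to $A_j$ whose interior avoids all selected bundles. So the surviving edges form a minor of a planar graph, and their number is at most three times the number of selected agents. Taking expectations gives $m\le3es|I|$.

Hence every subgraph of $H$ has a vertex of degree at most $6es$, and $[n]$ can be ordered so that every vertex has at most $6es\le17s-1$ later neighbors. Let $K_a$ consist of $a$ and its later neighbors. The agents whose bundles meet a given window form a clique of $H$, which lies in $K_a$ for its first member $a$.
\end{proof}

\section{Graphs of bounded treewidth}\label{sec:tw}

An \emph{elimination forest} of $G$ is a rooted forest $F$ on $V$ such that every edge of $G$ joins a vertex to one of its ancestors. Let $F_z$ consist of $z$ and its descendants, and let $U_z$ be the set of vertices outside $F_z$ that have a $G$-neighbor in $F_z$. All vertices of $U_z$ are proper ancestors of $z$, and
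\begin{equation}\label{eq:sep}
\text{a bundle that meets $F_z$ and is not contained in $F_z$ meets $U_z$.}
\end{equation}
Consequently every nonempty bundle $S$ has a \emph{top}, that is, a vertex $z\in S$ with $S\subseteq F_z$.

Every depth-first search forest is an elimination forest. A graph of treewidth at most $t$ has an elimination forest with $|U_z|\le t$ for all $z$. To obtain it, take a perfect elimination ordering of a chordal supergraph with clique number at most $t+1$, and let the parent of each vertex be its first later neighbor.

In the notation of the previous section, Theorem~\ref{thm:positive} reads as follows.

\begin{restated}{thm:positive}
Let $G$ be a connected graph of treewidth $t$ and let $q=\min\{t+1,2n\}$. For any $n$ agents with subadditive utilities there is a $\frac1{21q}$-mms-allocation.
\end{restated}

\begin{proof}
Put $\alpha=\frac1{21q}$ and $M=6q\alpha$. Discard the agents whose maximin share is $0$, and scale the other shares to $1$. While some vertex is worth at least $\alpha$ to some agent, give it to her and delete both. Each deletion destroys at most one bundle in the maximin partition of any other agent.

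We are left with a possibly disconnected graph and $n'\le n$ agents. Each of them has $n'$ disjoint bundles of value at least $1$ and values every vertex below $\alpha$. If $q=t+1$, let $F$ be an elimination forest of this graph with $|U_z|\le t$ for all $z$. Otherwise let $F$ be a depth-first search forest.

\medskip\noindent\emph{The procedure.}
We process the vertices one by one, each after all its descendants. Every processed vertex is a \emph{hub}, lies in a \emph{piece}, or lies in a \emph{lot}. Every agent is \emph{free}, \emph{waits} at a hub, or has been \emph{served} with a lot. Initially all agents are free. When a vertex $v$ is processed, let $W_v$ be the union of $\{v\}$ and all current pieces adjacent to $v$. We apply the first applicable rule.
\begin{enumerate}
\item If some free agent values $W_v$ at least $M$, then $v$ becomes a hub and one such agent waits at $v$. The pieces do not change.
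\item If some unserved agent values $W_v$ at least $\alpha$, choose an inclusion-minimal family of pieces adjacent to $v$ whose union with $\{v\}$ is worth at least $\alpha$ to some unserved agent. This union becomes a lot, the chosen pieces cease to be pieces, and the agent is served with the lot. If she was waiting at a hub $x$, then a free agent who values $W_x$ at least $M$ takes her place. If there is no such agent, $x$ is \emph{abandoned}.
\item Otherwise $W_v$ becomes a piece and replaces the pieces that it contains.
\end{enumerate}
The set $W_x$ always refers to the moment at which $x$ was processed.

Pieces and lots are bundles, and distinct current pieces are never adjacent. An agent who stops being free never becomes free again. Every unserved agent values each piece below $\alpha$. She values each lot below $2\alpha$, because the family chosen in Rule~2 is nonempty and minimal.

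From now on we consider the final state, and ``piece'' means a piece of that state unless we say otherwise. Let $k$ be the number of lots. Call a hub \emph{occupied} if an agent waits at it, and call a vertex \emph{marked} if Rule~1 or Rule~2 was applied to it. The marked vertices are the occupied hubs, at most $k$ abandoned hubs, and the $k$ tops of the lots. There are at most $(n'-k)+2k\le2n$ of them.

For a marked vertex $z$, let $Y_z$ be the union of all lots and pieces that meet $U_z$. For an occupied hub $x$, let $\cC_x$ be the family of pieces that were already pieces adjacent to $x$ when $x$ was processed. Let $U^*$ be the union of the sets $U_z$ over the tops $z$ of the lots.

\begin{claim}\label{cl:count}
Let $T_0,\dots,T_k$ be any disjoint bundles.
\begin{enumerate}
\item[(i)] Every unserved agent values every set $Y_z$ at most $2q\alpha$.
\item[(ii)] Every piece belongs to at most $q$ of the families $\cC_x$.
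\item[(iii)] There are at most $2q(k+1)$ pairs $(j,Q)$ such that $Q$ is a lot meeting $T_j$.
\item[(iv)] There are at most $q(k+1)$ pairs $(j,C)$ such that $C$ is a piece meeting $T_j\cap U^*$.
\end{enumerate}
\end{claim}

\begin{proof}
\emph{Case 1: $q=t+1$.} Statements (i) and (iv) follow from $|U_z|\le t$. If $C\in\cC_x$ has top $y$, then $x\in U_y$, which gives (ii). If a lot meets $T_j$, then one of their two tops is equal to or descends from the other. Charge the pair to a bundle with the lower top $z$. By~\eqref{eq:sep}, the other bundle meets $U_z\cup\{z\}$. So each of the $2k+1$ bundles is charged at most $t+1$ times, which gives (iii).

\emph{Case 2: $q=2n<t+1$.} There are at most $n$ lots and at most $n$ occupied hubs. All four statements therefore follow once we show that at most $2n$ pieces contain a proper ancestor of a marked vertex.

Let $C$ be such a piece and let $a$ be a deepest such ancestor in $C$. Let $c$ be a child of $a$ such that $F_c$ contains a marked vertex. Suppose that $c$ is unmarked. Then $W_c\subseteq F_c$ became a piece when $c$ was processed. It stayed a piece until $a$ was processed, because all its unprocessed neighbors were ancestors of $c$. Since $F$ is a depth-first search forest, $ac$ is an edge of the graph. Since $a$ is unmarked, it follows that $c\in C$, contrary to the choice of $a$. Hence $C$ contains the parent of a marked vertex, and there are at most $2n$ such parents.
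\end{proof}

\noindent\emph{The waiting agents can be satisfied.}
Let agent $i$ wait at $x$. Consider a set that was a piece adjacent to $x$ when $x$ was processed. It lies in $F_x$. If it does not belong to $\cC_x$, then it ended up in a lot or piece containing a vertex processed after $x$, so it lies in $Y_x$ by~\eqref{eq:sep}. Thus $W_x\subseteq\{x\}\cup Y_x\cup\bigcup\cC_x$, and Claim~\ref{cl:count}(i) gives
\[
u_i\Bigl(\bigcup\cC_x\Bigr)+\alpha\ge M-2q\alpha=4q\alpha.
\]
By Claim~\ref{cl:count}(ii), we may apply Lemma~\ref{lem:share} with the pieces as items and with $q\le 2^r<2q$. Every waiting agent obtains her own pieces, of total value at least $\alpha$. Together with her hub they form a bundle, and these bundles are disjoint from each other and from the lots.

\medskip\noindent\emph{No agent remains free.}
Suppose that agent $i$ does. Then at most $n'-k-1$ hubs are occupied, so she has disjoint bundles $T_0,\dots,T_k$ of value at least $1$ that avoid all occupied hubs. Let $Z$ consist of the abandoned hubs and the tops of the lots, so $|Z|\le2k$. Agent $i$ was free throughout, so the rules imply $u_i(W_z)<M$ for all $z\in Z$. Hence $u_i(W_z\cup Y_z)\le8q\alpha$ for all $z\in Z$.

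We show that $T_j$ is covered by
\begin{itemize}
\item the lots that meet $T_j$,
\item the sets $W_z\cup Y_z$ with $z\in Z\cap T_j$, and
\item the pieces that meet $T_j\cap U^*$.
\end{itemize}
This is clear for hubs and for vertices of lots. Let $C$ be a piece meeting $T_j$. As $u_i(C)<1$, there is an edge $ab$ inside $T_j$ with $a\in C$ and $b\notin C$. The vertex $b$ lies in no piece and is not an occupied hub.

Suppose that $b\in Z$. If $C$ was created before $b$ was processed, then $C\subseteq W_b$. Otherwise the bundle $C\cup\{b\}$ is not contained in $F_b$, so $C\subseteq Y_b$ by~\eqref{eq:sep}.

Now suppose that $b\notin Z$. Then $b$ lies in a lot with top $z\ne b$. If $a\in F_z$, then just before $z$ was processed the adjacent vertices $a$ and $b$ lay in the same piece. In that case $a$ would lie in the lot, which is false. Therefore $a\in U_z$, and $C$ meets $T_j\cap U^*$.

By subadditivity and Claim~\ref{cl:count},
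\[
k+1\le\sum_{j=0}^k u_i(T_j)\le 2q(k+1)\cdot2\alpha+2k\cdot8q\alpha+q(k+1)\cdot\alpha<21q\alpha(k+1)=k+1,
\]
a contradiction. So every agent is served or waiting, and receives a bundle of value at least $\alpha$.
\end{proof}

\section{Grids with XOS utilities}

In the next construction, every agent wants to collect one terminal from each of a long sequence of columns. The vertical order of the agents' terminals keeps changing, while by Lemma~\ref{lem:planar} their bundles cannot keep changing neighbors. We prove Theorem~\ref{thm:xos} in the following stronger form.

\begin{restated}{thm:xos}
For every $n\ge2$ there are a grid with $4n$ rows and $n$ agents with XOS utilities such that all maximin shares equal $1$, both in the grid and in its wall, and all disjoint bundles $A_1,\dots,A_n$ of the grid satisfy $\sum_iu_i(A_i)\le216\sqrt{n\ln n}$.
\end{restated}

\begin{proof}
Let $L=n^n$ and take the grid with columns $0,\dots,2nL-1$. The $L$ columns whose numbers are divisible by $2n$ are called \emph{gates}. Label them bijectively by the vectors $z\in\{0,\dots,n-1\}^n$. For $i\in[n]$ and $j\in\{0,\dots,n-1\}$, let $T_{ij}$ contain from each gate $z$ the vertex in row $z_i+2j$. Define the XOS function
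\[
u_i(S)=\frac1L\max_j|S\cap T_{ij}|.
\]
Consecutive gates are $2n$ columns apart, so there is a profile that takes the value $z_i$ at every gate $z$. Its $j$th lane contains $T_{ij}$. Hence $\mms_i=1$ in both graphs.

Let $A_1,\dots,A_n$ be disjoint bundles, and let $j_i$ attain the maximum in the definition of $u_i(A_i)$. Say that agent $i$ \emph{scores} at gate $z$ if $A_i$ contains the vertex of this gate in row $z_i+2j_i$. Then $\sum_iu_i(A_i)$ is the expected number of agents who score at a uniformly random gate.

Put $s=\lceil\sqrt{n\ln n}\,\rceil$, so $2\le s\le n$. Split the rows $0,\dots,3n-1$ into at most $4n/s$ intervals of size at most $s$. Apply Lemma~\ref{lem:planar} with one window for each interval in each gate. This gives sets $K_1,\dots,K_n$ that serve all gates at once. The number of agents who score at gate $z$ within an interval $I$ is at most
\[
\max_a\bigl|\{i\in K_a: z_i+2j_i\in I\}\bigr|.
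\]
For a random gate, the events $z_i+2j_i\in I$ are independent and have probability at most $s/n$. By~\eqref{eq:max}, the expectation of this maximum is at most $\frac32(17s^2/n+\ln n)\le27s^2/n$. Summing over the intervals gives $\sum_iu_i(A_i)\le108s\le216\sqrt{n\ln n}$.
\end{proof}

\section{Grids with coverage utilities}\label{sec:coverage}

We now build coverage functions that reward a bundle for running in a prescribed direction. The direction depends on the agent and changes along the grid. Bundles that run side by side must be nearly parallel, so few of them can be rewarded at the same time. Again we prove a stronger statement.

\begin{restated}{thm:coverage}
For every integer $D\ge2$ there are a number $n$, a grid, and $n$ agents with coverage utilities such that all maximin shares equal $1$, both in the grid and in its wall, and all disjoint bundles $A_1,\dots,A_n$ of the grid satisfy $\sum_iu_i(A_i)\le4000\,n/D$.
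\end{restated}

\begin{proof}
Set
\[
\eps=1/D,\qquad b=70D^3,\qquad R=b^{2D^2},\qquad J=DR^3,\qquad N=w_0R^J,\qquad n=N/2,
\]
where $w_0$ is a power of $b$ so large that $w_0\ge D\ln(nD)$.

\medskip\noindent\emph{A function that prefers horizontal lines.}
For each power $\sigma\le N$ of $b$, tile the square $\{0,\dots,N-1\}^2$ by \emph{boxes} of side $\sigma$. A box of side $b\sigma$ consists of $b$ rows, each containing $b$ boxes of side $\sigma$, which we call its children. Retain the whole square. Then, recursively, in each row of each retained box retain one child, chosen uniformly and independently. Let $E$ be the set of retained points, and for $S\subseteq\mathbb Z^2$ define
\[
f(S)=N\cdot\Pr[S\cap E\ne\emptyset].
\]
The set $E$ has one point in every row of the square, so $f=N$ on a full row. A box of side $\sigma$ is retained with probability $\sigma/N$, so
\begin{equation}\label{eq:boxes}
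f(S)\le\sigma\cdot(\text{the number of boxes of side $\sigma$ that meet $S$}).
\end{equation}

A \emph{king's walk} is a sequence of points of $\mathbb Z^2$ in which consecutive points differ by at most $1$ in each coordinate.

\begin{claim}\label{cl:steep}
Let $w$ be a power of $b$ with $\ell:=Rw\le N$. Let $S$ be the point set of a king's walk $(x_k,y_k)_{k=0}^{\ell}$. Suppose that $|y_k-y_0-\lambda k|\le5w$ for all $k$, where $|\lambda|\ge\eps^2/6$. Then $f(S)\le12\eps\ell$.
\end{claim}

\begin{proof}
For a box $B$, let $p(B)$ be the probability that $E$ meets $S\cap B$, given that $B$ is retained. Let $m(\sigma)=\sigma\sum_Bp(B)$, where the sum is over the boxes of side $\sigma$. Then $f(S)\le m(\sigma)$. A king's walk with $\sigma$ steps meets at most four boxes of side $\sigma$. So for $\sigma\le\ell$, the set $S$ meets at most $4\ell/\sigma$ such boxes. In particular $m(w)\le4\ell$.

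Let $w\le\sigma<\ell$, and let $B$ be a box of side $b\sigma$. Write $a_\rho$ for the average of $p$ over the children in row $\rho$ of $B$, and put $a=\sum_\rho a_\rho$. Then
\[
p(B)=1-\prod_\rho(1-a_\rho).
\]
Any two visits of the walk to one row of $B$ are at most $(\sigma+10w)/|\lambda|\le66D^2\sigma$ steps apart. So the walk meets at most $70D^2$ children in that row, and $a_\rho\le\eps$.

By convexity, $1-a_\rho\ge(1-\eps)^{a_\rho/\eps}$. Hence $p(B)\le1-(1-\eps)^{a/\eps}$. The right-hand side is concave in $a$, vanishes at $0$, and equals $(1-\eps/2)a$ at $a=2\eps$. Thus $p(B)\le(1-\eps/2)a$ when $a\ge2\eps$. When $a\le2\eps$ we use $p(B)\le a$. In both cases
\[
p(B)\le(1-\eps/2)a+\eps^2.
\]
Summing over the boxes of side $b\sigma$ that meet $S$ gives $m(b\sigma)\le(1-\eps/2)m(\sigma)+4\eps^2\ell$. After $2D^2$ iterations we obtain $m(\ell)\le 4e^{-D}\ell+8\eps\ell\le12\eps\ell$.
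\end{proof}

\noindent\emph{The instance.}
Let $\Theta=\{0,\frac1{2D},\dots,\frac{D-1}{2D}\}$ and $L=D^n$. The grid has $2N=4n$ rows and consists of $L$ consecutive groups of $2N$ columns. The first $N$ columns of a group form a \emph{field}. Label the fields bijectively by the vectors $\theta\in\Theta^n$, and call $\theta_i$ the \emph{slope} of agent $i$ in field $\theta$. With $x$ measured from the first column of field $\theta$, define the shear
\[
\phi_{i,\theta}(x,y)=(x,\,y-\lfloor\theta_ix\rfloor),
\]
and put
\[
\hat u_i(S)=\sum_{\theta\in\Theta^n}f\bigl(\phi_{i,\theta}(S)\bigr),\qquad u_i=\frac{\hat u_i}{NL}.
\]
Then $u_i(S)$ is the probability that $S$ meets $\phi_{i,\theta}^{-1}(E)$ for a uniformly random field $\theta$. So $u_i$ is a coverage function. The term of $\theta$ depends only on the part of $S$ inside field $\theta$, and~\eqref{eq:boxes} gives $\hat u_i(S)\le|S|$.

Consider the function that equals $\lfloor\theta_ix\rfloor$ on each field $\theta$ and takes the same values in reverse order on the following $N$ columns. It is a profile, because all slopes are less than $\frac12$. Every shear $\phi_{i,\theta}$ maps each of its lanes to a set containing a full row of the square. Hence $\mms_i=1$ in the grid and in the wall.

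\medskip\noindent\emph{A scale at which the bundles are straight.}
Let $A_1,\dots,A_n$ be disjoint bundles. Traverse each nonempty $A_i$ by a walk inside $A_i$ with at most $2|A_i|$ steps. Add at most $N$ idle steps to make its length a positive multiple of $N$. The total length $\Lambda$ of these walks is at most $8N^2L+nN\le9N^2L$.

For $j=0,\dots,J$, cut the walks into consecutive parts of $w_j=w_0R^j$ steps. The \emph{velocity} of a part is its displacement divided by its length. Let $\Phi_j=\sum w_j\|v\|^2$, where $v$ runs over the velocities of these parts and the norm is Euclidean. Then $0\le\Phi_j\le\Lambda$. The velocity $v$ of a part of length $w_{j+1}$ is the mean of the velocities $v'$ of its $R$ subparts, so
\[
\Phi_j-\Phi_{j+1}=\sum w_j\|v'-v\|^2,
\]
where the sum is over all subparts. Choose $j<J$ for which this difference is at most $\Lambda/J$. Put $w=w_j$ and $\ell=Rw$, and call the parts of length $\ell$ \emph{segments}.

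A segment is \emph{straight} if $\|v'-v\|\le1/R$ for all its subparts. Every other segment contributes at least $\ell/R^3$ to the sum above. So the segments that are not straight have total length at most $R^3\Lambda/J=\eps\Lambda$, and they contain at most $2\eps\Lambda$ vertices. A straight segment $\omega(0),\dots,\omega(\ell)$ satisfies
\begin{equation}\label{eq:straight}
\|\omega(k)-\omega(0)-kv\|\le3w\qquad\text{for all }k,
\end{equation}
since the error is at most $w$ when $w$ divides $k$ and changes by at most $2$ per step.

\medskip\noindent\emph{Three kinds of straight segments.}
As $\ell\le N$, a segment meets at most one field, and a segment that meets none has no value. Consider a straight segment of agent $i$ that meets field $\theta$. Let $v=(v_1,v_2)$ be its velocity and put $\lambda=v_2-\theta_iv_1$. Its image under $\phi_{i,\theta}$ is a king's walk. By~\eqref{eq:straight}, in each coordinate this walk stays within $5w$ of the uniform motion with the same starting point and velocity $(v_1,\lambda)$.

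\smallskip\noindent\emph{Case 1: $|\lambda|\ge\eps^2/6$.} By Claim~\ref{cl:steep}, the segment has $\hat u_i$-value at most $12\eps\ell$.

\smallskip\noindent\emph{Case 2: $|\lambda|<\eps^2/6$ and $|v_1|<\eps$.} During any $Dw$ steps, each coordinate of the image varies by at most $11w$, so at most $144$ boxes of side $w$ are visited. By~\eqref{eq:boxes}, the segment has $\hat u_i$-value at most $144w\cdot R/D=144\eps\ell$.

\smallskip\noindent\emph{Case 3: $|\lambda|<\eps^2/6$ and $|v_1|\ge\eps$.} We call the vertices $\omega(k)$ with $\eps\ell\le k\le(1-\eps)\ell$ \emph{central}. At most $2\eps\ell$ vertices of the segment are not central.

\smallskip
Let $A_i^*$ be the set of central vertices of agent $i$. By subadditivity,
\begin{equation}\label{eq:central}
\sum_i\hat u_i(A_i)\le146\eps\Lambda+\sum_i\hat u_i(A_i^*).
\end{equation}
Tile every field by squares of side $w$, called \emph{cells}.

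\begin{claim}\label{cl:cross}
If $A_i^*$ and $A_{i'}^*$ meet the same cell of field $\theta$, then $\theta_i=\theta_{i'}$.
\end{claim}

\begin{proof}
Suppose not, and take two segments that witness the assumption. By~\eqref{eq:straight}, each lies within vertical distance $5w$ of a line. The slopes of these lines differ from $\theta_i$ and $\theta_{i'}$, respectively, by less than $\eps/6$. So they have absolute value at most $1$ and differ from each other by at least $\eps/6$.

Let $x_0$ be a column of the cell. At $x_0$ the two lines are at most $13w$ apart. At the columns $x_0-150Dw$ and $x_0+150Dw$ they are therefore at least $12w$ apart, and their vertical order at one column is the opposite of that at the other.

Both segments reach both columns, because they extend horizontally at least $\eps^2\ell-7w\ge150Dw$ to each side of $x_0$. So they contain paths that cross the strip between these columns and have their ends in opposite vertical orders. Two such grid paths share a vertex, contradicting $A_i\cap A_{i'}=\emptyset$.
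\end{proof}

\noindent\emph{The value of the central vertices.}
Apply Lemma~\ref{lem:planar} with the boundary cycles of the cells as windows and $s=4w$. We obtain sets $K_1,\dots,K_n$ of size at most $68w$. If $A_i^*$ meets a cell, then $A_i$ also leaves the cell, and so meets its boundary. By Claim~\ref{cl:cross}, each cell of field $\theta$ is met by at most
\[
X(\theta)=\max_{a\in[n],\ \tau\in\Theta}\bigl|\{i\in K_a:\theta_i=\tau\}\bigr|
\]
of the sets $A_i^*$. In a uniformly random field the slopes are independent and uniform. By~\eqref{eq:max}, the average of $X(\theta)$ is at most $\frac32(68\eps w+\ln(nD))\le104\eps w$.

A field has $2N^2/w^2$ cells. The sheared image of a cell meets at most three boxes of side $w$, so each cell has $\hat u_i$-value at most $3w$. Hence
\[
\sum_i\hat u_i(A_i^*)\le L\cdot\frac{2N^2}{w^2}\cdot3w\cdot104\eps w=624\eps N^2L.
\]
Together with~\eqref{eq:central} and $\Lambda\le9N^2L$, this gives $\sum_iu_i(A_i)\le1938\eps N\le4000\,n/D$.
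\end{proof}

The example can be turned into one where each agent colors some of the goods and values a set by the number of colors in it. Such a utility function is the rank function of a partition matroid.

\begin{corollary}\label{cor:matroid}
No positive fraction of the maximin share can be guaranteed on all planar graphs to agents whose utilities are rank functions of partition matroids.
\end{corollary}

\begin{proof}
In the instance above, let $\Omega$ be the set of pairs consisting of a field and a choice of one child in every row of every box of side greater than $1$. There are sets $E_i(\xi)\subseteq V$, for $\xi\in\Omega$, such that $u_i(S)$ is the fraction of $\xi$ with $S\cap E_i(\xi)\ne\emptyset$. Attach to each grid vertex $v$ a leaf $(v,\xi)$ for every $\xi\in\Omega$. Agent $i$ gives this leaf the color $\xi$ if $v\in E_i(\xi)$, and colors nothing else.

Her lanes, together with their leaves, show that her maximin share is $|\Omega|$. A bundle $S$ is either a single leaf, or $S\cap V$ is a bundle of the grid and $S$ has at most $|\Omega|\,u_i(S\cap V)$ colors. As $|\Omega|\ge D$, every allocation leaves some agent with at most $4000/D$ of her share.
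\end{proof}

\section{Classes closed under subgraphs}

We use the theorem of Robertson and Seymour~\cite{rs}: for every planar graph $H$, the graphs without an $H$-minor have bounded treewidth. We also use the standard fact that if $H$ has maximum degree at most $3$, then every graph with an $H$-minor contains a subdivision of $H$ as a subgraph.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:positive} shows that (a) implies (b). Coverage functions are subadditive, so (b) implies (c).

Suppose that (a) fails, and let $\alpha>0$. Take the instance of Theorem~\ref{thm:coverage} with $D>4000/\alpha$, and let $H$ be its wall. By the two facts above, some graph in $\cG$ contains a subdivision $H'$ of $H$, so $H'\in\cG$. Give agent $i$ the coverage function $S\mapsto u_i(S\cap V(H))$ on $H'$.

Her lanes extend to disjoint bundles of $H'$, so her maximin share is still $1$. Every bundle of $H'$ intersects $V(H)$ in a bundle of $H$. Hence every allocation of $H'$ gives some agent value at most $4000/D<\alpha$, and (c) fails.
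\end{proof}

\section{Final remarks and open problems}

For XOS and subadditive utilities, our bounds place the optimal guarantee on general graphs between $\Omega(1/n)$ and $O(\sqrt{\log n/n})$. The same gap remains in terms of treewidth.

\begin{question}
Can agents with subadditive utilities always receive an $n^{-1/2-o(1)}$ fraction of their maximin shares?
\end{question}

The instances in Section~\ref{sec:coverage} need a very large number of agents. They rule out a constant guarantee for submodular utilities, but leave room for a much better rate than is possible for XOS utilities.

\begin{question}
Can agents with submodular utilities always receive a $1/\log^{O(1)}n$ fraction of their maximin shares?
\end{question}

Finally, closure under subgraphs in Theorem~\ref{thm:main} cannot be weakened to closure under induced subgraphs. Complete graphs have unbounded treewidth and satisfy condition (c) by Theorem~\ref{thm:known}. It would be interesting to characterize the hereditary classes that admit a constant guarantee for XOS utilities. Chordal graphs, proposed in~\cite{bdlpr} for the additive problem, are a natural first case.

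\begin{thebibliography}{99}

\bibitem{bk} S.~Barman and S.~K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 8(1):1--28, 2020.

\bibitem{bv} S.~Barman and P.~Verma. Existence and computation of maximin fair allocations under matroid-rank valuations. In \emph{Proceedings of AAMAS}, 2021.

\bibitem{bhs} X.~Bei, H.~Hummel, and W.~Suksompong. Ordinal maximin guarantees in graphical cake cutting. arXiv:2612.14111, 2026.

\bibitem{bils} X.~Bei, A.~Igarashi, X.~Lu, and W.~Suksompong. The price of connectivity in fair division. \emph{SIAM Journal on Discrete Mathematics}, 36(2):1156--1186, 2022.

\bibitem{bdlpr} V.~Bla\v{z}ej, M.~D\c{e}bski, Z.~Lonc, M.~Piecyk, and P.~Rz\c{a}\.{z}ewski. On approximate MMS allocations on restricted graph classes. arXiv:2508.06343, 2025.

\bibitem{bceip} S.~Bouveret, K.~Cechl\'arov\'a, E.~Elkind, A.~Igarashi, and D.~Peters. Fair division of a graph. In \emph{Proceedings of IJCAI}, pages 135--141, 2017.

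\bibitem{budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{cfinz} K.~Casel, T.~Friedrich, D.~Issac, A.~Niklanovits, and Z.~Zeif. Balanced crown decomposition for connectivity constraints. In \emph{Proceedings of ESA}, 2021.

\bibitem{cs} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem{ess} E.~Elkind, E.~Segal-Halevi, and W.~Suksompong. Graphical cake cutting via maximin share. In \emph{Proceedings of IJCAI}, 2021.

\bibitem{falconer} K.~J. Falconer. Sets with prescribed projections and Nikodym sets. \emph{Proceedings of the London Mathematical Society}, 53:48--64, 1986.

\bibitem{feige} U.~Feige. From multi-allocations to allocations, with subadditive valuations. arXiv preprint, 2025.

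\bibitem{ghssy} M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami. Fair allocation of indivisible goods: Improvements and generalizations. In \emph{Proceedings of EC}, pages 539--556, 2018.

\bibitem{jones} P.~W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Inventiones Mathematicae}, 102:1--15, 1990.

\bibitem{lln} B.~Lehmann, D.~Lehmann, and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55(2):270--296, 2006.

\bibitem{ls} B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.

\bibitem{lonc} Z.~Lonc. Approximating fair division on $d$-claw-free graphs. In \emph{Proceedings of IJCAI}, pages 2826--2834, 2023.

\bibitem{lt} Z.~Lonc and M.~Truszczynski. Maximin share allocations on cycles. \emph{Journal of Artificial Intelligence Research}, 69:613--655, 2020.

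\bibitem{ps} Y.~Peres and B.~Solomyak. How likely is Buffon's needle to fall near a planar Cantor set? \emph{Pacific Journal of Mathematics}, 204(2):473--496, 2002.

\bibitem{pw} A.~D. Procaccia and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. In \emph{Proceedings of EC}, pages 675--692, 2014.

\bibitem{rs} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{Journal of Combinatorial Theory, Series B}, 41(1):92--114, 1986.

\end{thebibliography}

\end{document}
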